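\documentclass{llncs}
\usepackage{amsmath,amssymb}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\emp}{\mathsf{emp}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\CoNP}{\mathsf{coNP}}
\newcommand{\iso}{\mathit{iso}}
\newcommand{\bigsep}{\mathop{\raisebox{-0.6ex}{\huge $*$}}}

\begin{document}

\title{On the Complexity of Pointer Arithmetic\\ in Separation Logic: A Pigeonhole Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brotherston and Kanovich that
quantified entailment between symbolic heaps with difference constraints
is $\Pi^P_2$-complete and has the small model property. The upper bound
covers arbitrary Boolean combinations of such constraints, as well as
arrays and lists of bounded length.

The heart of the theorem is that a long gap in a counter-model can be
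shortened. We prove this by counting the places at which a deleted address
can be put back, with no constraint graphs, normal forms or quantifier
elimination. The resulting bounds are slightly smaller than the original
ones and are nearly optimal. The same argument, with a single encoding of
propositional formulas, also shows that satisfiability is $\NP$-complete
and that quantifier-free entailment is $\CoNP$-complete.
\end{abstract}

\noindent\textbf{Keywords:} Separation logic, difference constraints,
small model property.

\section{Introduction}

\emph{Separation logic}~\cite{Reynolds} describes the memory of a program
by assertions built with a conjunction $*$ whose arguments hold of disjoint
parts of the heap. Its \emph{symbolic heap} fragment~\cite{BCO} pairs a pure
constraint on the variables with a $*$-conjunction of memory cells and data
structures. With equalities, disequalities and list segments, quantifier-free
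entailment is decidable in polynomial time~\cite{Cook}, and existential
quantifiers make it $\Pi^P_2$-complete~\cite{AGHKO}. With arrays and linear
arithmetic, entailment can be decided by translation into Presburger
arithmetic~\cite{BGK}, whose $\forall\exists$ fragment is far more
expensive~\cite{Haase}.

Brotherston and Kanovich~\cite{BK} showed that this expense disappears when
pointers may be displaced only by constants. We call this setting
\emph{fixed-offset} pointer arithmetic; their \emph{minimal} pointer
arithmetic is a conjunctive fragment of it. Their main result is as follows.

\begin{theorem}[\cite{BK}]\label{t-main}
In both minimal and fixed-offset pointer arithmetic:
\begin{enumerate}
\item[(a)] Satisfiability is $\NP$-complete, quantifier-free entailment is
$\CoNP$-complete, and entailment $A\models B$ is $\Pi^P_2$-complete. The last
two lower bounds hold with $A$ and $B$ satisfiable and $A$ quantifier-free.
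\item[(b)] In deciding $A\models B$, the $n$ universal variables may be
bounded by $(n+1)M$ and the $m$ existential variables of $B$ by $(n+m+2)M$.
Here $M=\sum_i(|k_i|+1)$, the sum being over all occurrences of offsets in
$A$ and $B$. In particular, an invalid entailment has a counter-model within
the first bound.
\item[(c)] Entailment remains in $\Pi^P_2$ when arrays and lists of length at
most a fixed $k_0$ are added.
\end{enumerate}
\end{theorem}

The difficult part is~(b). One shortens the long gaps between the values of
a counter-model, and must show that $B$ does not thereby acquire a witness.
In~\cite{BK}, each Boolean case of $B$ is turned into a weighted graph, and
the absence of a witness into a negative cycle. Shortening the gaps can make
that cycle positive, so another is extracted by a four-case reduction. The
proof is given as a sketch, which asserts that the reduction always reaches
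one of two favourable cases.

General methods for ordered structures, namely quantifier
elimination~\cite{Koubarakis} and Ehrenfeucht games~\cite{FR}, offer other
routes. Applied one variable at a time, they double the relevant distance at
each step. This is enough for membership in $\Pi^P_2$, but not for~(b), and the
usual way to avoid the doubling is to return to normal forms and paths in
graphs. So we ask: \emph{can the small model property be proved without
analysing the constraints at all?}

It can. Delete one address from a long gap, and suppose that a witness
appears. Putting the address back \emph{anywhere} in the gap restores the
original values. The witness survives unless the new address lands between
some $x$ and $x+k$, and each term $x+k$ rules out only $k$ places. If the gap
is longer than the sum of the offsets, a safe place remains. This is
Lemma~\ref{l-shrink}, and Section~\ref{s-small}, which contains the whole of
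the small model argument, needs only the notion of a pure formula.
Table~\ref{t-summary} compares the two proofs.

\begin{table}[t]
\centering
\begin{tabular}{l|c|c}
 & Brotherston and Kanovich & this paper\\\hline\hline
Shortening a gap & reduction of negative cycles & pigeonhole principle\\\hline
Universal variables & $\leq(n+1)M$ & $<nL$\\\hline
Existential variables & $\leq(n+m+2)M$ & $<(n+m)L$\\\hline
$\Pi^P_2$-hardness from & $2$-round $3$-colourability & $\forall\exists$ $3$-SAT\\\hline
\end{tabular}
\medskip
\caption{Comparison of the proofs. Here $L\leq M$ is one plus the sum of the offsets.}
\label{t-summary}
\end{table}

Several ingredients are taken from~\cite{BK}, and are proved again here: the
translation into arithmetic, the plan of shortening gaps, and, in the lower
bounds, the use of $*$ to force a permutation and of a free upper bound to keep
formulas satisfiable. For \emph{quantifier-free} difference constraints, small
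solution bounds are well known; see Bryant, Lahiri and Seshia~\cite{BLS}. Our
contribution is the step across the quantifier, in which the place of
reinsertion is chosen after the witness. We do not revisit the results
of~\cite{BK} on sums of variables, whose complexity is that of the
corresponding fragments of Presburger arithmetic.

Section~\ref{s-language} fixes the language. Sections~\ref{s-sat}
and~\ref{s-entail} give the translations and lower bounds for satisfiability
and entailment. Section~\ref{s-upper} proves the small model property and all
the upper bounds, and Section~\ref{s-concl} has closing comments.

\section{Separation logic with pointer arithmetic}\label{s-language}

\begin{definition}[Pointer arithmetic]\label{d-language}
A \emph{symbolic heap} in \emph{fixed-offset pointer arithmetic} has the form
$\exists\vec z.\ \Pi\colon F$, with terms $t$, pure formulas $\Pi$ and spatial
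formulas $F$ given by
\begin{align*}
t &::= x+k\\
\Pi &::= t=t \mid t\leq t \mid t<t \mid \Pi\wedge\Pi \mid \Pi\vee\Pi \mid \neg\Pi\\
F &::= \emp \mid t\mapsto t \mid t\mapsto\nil \mid F*F.
\end{align*}
Here $x$ is a variable, the \emph{offset} $k\in\nat$ is written in binary, and
the pure part may be empty. \emph{Minimal pointer arithmetic} omits $\vee$,
$\neg$ and $t\mapsto t$.
\end{definition}

We read $x$ as $x+0$, $(x+k)+k'$ as $x+(k+k')$, and $x'\leq x-k$ as
$x'+k\leq x$. In arithmetic translations we also allow $\to$ and the two
truth constants.

\medskip\noindent\textbf{Semantics.}
A \emph{stack} $s$ maps variables to $\nat$.\footnote{Stacks in~\cite{BK} may
also take the value nil, but no sums or order are defined on nil, and the
translation there treats every variable as a number. We adopt that reading
from the outset.} We put $s(x+k)=s(x)+k$ and $s(\nil)=\mathit{nil}\notin\nat$.
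Pure formulas are evaluated in $\nat$. A \emph{heap} $h$ is a finite partial
function from $\nat$ to $\nat\cup\{\mathit{nil}\}$, viewed as a set of pairs.
The formula $\emp$ holds of the empty heap, $t\mapsto t'$ holds of
$\{(s(t),s(t'))\}$, and $F_1*F_2$ holds of the union of two heaps with disjoint
domains that satisfy $F_1$ and $F_2$. Finally,
$s,h\models\exists\vec z.\ \Pi\colon F$ if both $\Pi$ and $F$ hold after some
reassignment of $\vec z$.

\section{Satisfiability}\label{s-sat}

A quantifier-free symbolic heap determines its heap from the stack.

\begin{definition}\label{d-gamma}
For $A=\Pi\colon\bigsep_i t_i\mapsto t_i'$, let
$\gamma_A=\Pi\wedge\bigwedge_{i<j}t_i\neq t_j$.
\end{definition}

\begin{lemma}\label{l-gamma}
$s,h\models A$ iff $s$ satisfies $\gamma_A$ and $h$ is the set of all pairs
$(s(t_i),s(t_i'))$.
\end{lemma}
\begin{proof}
The singleton heaps $\{(s(t_i),s(t_i'))\}$ can be composed exactly when their
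addresses are distinct, and their composition is then their union.\qed
\end{proof}

One construction serves for all three lower bounds. We use the standard facts
that satisfiability of $3$-CNF formulas $\varphi$ is $\NP$-complete, and that
truth of sentences $\forall\vec p\,\exists\vec p'\,\varphi$ with $\varphi$ in
$3$-CNF is $\Pi^P_2$-complete~\cite{Stockmeyer,Wrathall}.

\begin{definition}\label{d-gadget}
Let $\varphi$ have variables $p_0,\dots,p_{v-1}$, where $v\geq1$, and clauses
$\ell_{j0}\vee\ell_{j1}\vee\ell_{j2}$ for $0\leq j<q$. Regard each of the $2v$
literals $p_i,\bar p_i$ as a pointer variable, and take further variables
$c_0$, $c_1$ and $w_{jr}$. With $\ell$ ranging over all $2v$ literals, put
\begin{align*}
\Pi_\varphi&=\bigwedge_{\ell}(c_0\leq\ell\leq c_1)\ \wedge
 \bigwedge_{j<q,\,r<3}(c_0\leq w_{jr}\leq\ell_{jr}+1),\\
F_\varphi&=\bigsep_{j<q,\,r<3}(w_{jr}+3j\mapsto\nil)\\
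&\qquad*\ \bigsep_{i<v}\,(p_i+3q+2i\mapsto\nil\ *\ \bar p_i+3q+2i\mapsto\nil).
\end{align*}
A stack $s$ \emph{encodes} a $\{0,1\}$-valued assignment $\alpha$ if
$s(c_1)=s(c_0)+1$ and $s(p_i)=s(c_0)+\alpha(p_i)$ for all $p_i$ in the domain
of $\alpha$.
\end{definition}

These formulas are in minimal pointer arithmetic and are computable in
polynomial time, even with unary offsets.

\begin{lemma}\label{l-gadget}
Let $H$ be $\Pi_\varphi\colon F_\varphi$.
\begin{enumerate}
\item[(a)] Every model of $H$ with $s(c_1)\leq s(c_0)+1$ encodes an assignment
satisfying $\varphi$.
\item[(b)] For every $c\in\nat$, every assignment satisfying $\varphi$ is encoded
by a model of $H$ with $s(c_0)=c$ and
$h=\{(c+d,\mathit{nil}):0\leq d<3q+2v\}$.
\item[(c)] $H$ always has a model with $s(c_1)=s(c_0)+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $c=s(c_0)$. Separation makes $s(p_i)$ and $s(\bar p_i)$ distinct, so they
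are $c$ and $c+1$ in some order. Thus $s$ encodes an assignment whose true
literals are those of value $c+1$. Likewise $s(w_{j0}),s(w_{j1}),s(w_{j2})$ are
distinct and at least $c$. Some $s(w_{jr})$ is therefore at least $c+2$, and
then $\ell_{jr}$ is true.

(b) Give $c_1$ and the true literals the value $c+1$, and give $c_0$ and the
false literals the value $c$. In each clause $j$ choose a true literal
$\ell_{jr}$. Give $w_{jr}$ the value $c+2$, and the other two $w$-variables of
the clause the values $c$ and $c+1$. Then $\Pi_\varphi$ holds, and the cells
fill the stated block.

(c) Take $c_0=0$, $c_1=2$, $p_i=1$, $\bar p_i=2$ and $w_{jr}=r$.\qed
\end{proof}

\begin{theorem}\label{t-sat-hard}
Satisfiability in minimal pointer arithmetic is $\NP$-hard, even without
quantifiers.
\end{theorem}
\begin{proof}
By Lemma~\ref{l-gadget}(a,b), $(c_1=c_0+1)\wedge\Pi_\varphi\colon F_\varphi$ is
satisfiable iff $\varphi$ is.\qed
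\end{proof}

\section{Entailment}\label{s-entail}

A \emph{counter-model} for $A\models B$ is a model of $A$ that does not satisfy
$B$; the entailment is valid if there is none. Renaming the bound variables of
$A$ apart and dropping their quantifiers preserves validity, and a counter-model
for the new entailment is one for the old. So we take $A$ to be quantifier-free.

\begin{definition}\label{d-Q}
Let $A=\Pi_A\colon\bigsep_i t_i\mapsto t_i'$ and $B=\exists\vec y.\ B_0$, where
$B_0=\Pi_B\colon\bigsep_j u_j\mapsto u_j'$. Let $\vec x=(x_1,\dots,x_n)$ list the
free variables of $A$ and $B$, disjoint from $\vec y=(y_1,\dots,y_m)$. Put
\begin{align*}
\iso&=\bigwedge_i\bigvee_j(t_i=u_j\wedge t_i'=u_j')\ \wedge\
      \bigwedge_j\bigvee_i(t_i=u_j\wedge t_i'=u_j'),\\
Q_{A,B}(\vec x,\vec y)&=\gamma_A\to(\gamma_{B_0}\wedge\iso),
\end{align*}
where $\nil=\nil$ stands for true, and an equation between $\nil$ and a term for
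false.
\end{definition}

The formula $Q_{A,B}$ is pure, is computable in polynomial time, and contains
only terms that occur in $A$ or $B$.

\begin{lemma}\label{l-Q}
There is a counter-model with $s(\vec x)=\vec a$ iff
$\forall\vec y\,\neg Q_{A,B}(\vec a,\vec y)$. Hence $A\models B$ iff
$\forall\vec x\,\exists\vec y\,Q_{A,B}$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{l-gamma}. If $\gamma_A(\vec a)$ fails, both sides are false.
Otherwise exactly one heap satisfies $A$ at $\vec a$. Since $\iso$ says that $A$
and $B_0$ list the same set of pairs, this heap satisfies $B$ iff
$\gamma_{B_0}\wedge\iso$ holds for some value of $\vec y$.\qed
\end{proof}

\subsection{Quantified entailment: A lower bound}

\begin{theorem}\label{t-P2-hard}
Entailment in minimal pointer arithmetic is $\Pi^P_2$-hard, even when $A$ and $B$
are satisfiable and $A$ is quantifier-free.
\end{theorem}
\begin{proof}
Given $\forall p_0\dots p_{e-1}\,\exists p_e\dots p_{v-1}\,\varphi$, let $A$ be
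\[
(c_1=c_0+1)\wedge\bigwedge_{i<e}(c_0\leq p_i\leq c_1)\colon
\bigsep_{d<3q+2v}c_0+d\mapsto\nil,
\]
and let $B$ be $\exists\vec y.\ \Pi_\varphi\colon F_\varphi$, where $\vec y$ lists
the variables not in $A$. Every model of $A$ encodes an assignment to
$p_0,\dots,p_{e-1}$, and every such assignment arises. By
Lemma~\ref{l-gadget}(a,b), the model satisfies $B$ iff its assignment extends to
one satisfying $\varphi$. So $A\models B$ iff the sentence is true. By
Lemma~\ref{l-gadget}(c), $B$ is satisfiable.\qed
\end{proof}

\subsection{Quantifier-free entailment: A lower bound}

\begin{theorem}\label{t-coNP-hard}
Entailment between satisfiable quantifier-free symbolic heaps in minimal pointer
arithmetic is $\CoNP$-hard.
\end{theorem}
\begin{proof}
By Lemma~\ref{l-gadget}(a,b),
$(\Pi_\varphi\colon F_\varphi)\models(c_0+2\leq c_1\colon F_\varphi)$ fails iff
$\varphi$ is satisfiable. Both sides are satisfiable by
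Lemma~\ref{l-gadget}(c).\qed
\end{proof}

\section{Quantified entailments: The $\Pi^P_2$ upper bound}\label{s-upper}

For $p\in\nat$, define the strictly increasing map $f_p\colon\nat\to\nat$ by
\[
f_p(c)=\begin{cases}c&\text{if }c<p,\\ c+1&\text{if }c\geq p.\end{cases}
\]
It inserts an unused address at $p$. We apply it to tuples entry by entry, and
write $\vec a<N$ when every entry of $\vec a$ is less than $N$.

\subsection{An example}

\begin{example}
Consider $\exists y_1y_2.\ x_1\leq y_1\wedge y_1+2=y_2\wedge y_2\leq x_2$. Each of
$f_1,f_2,f_3$ takes $\vec x=(0,3)$ to $(0,4)$. At $\vec x=(0,3)$ there are two
witnesses, $\vec y=(0,2)$ and $\vec y=(1,3)$. Of the three maps, only $f_3$ takes
the first to a witness at $(0,4)$, and only $f_1$ does so for the second. Thus no
single insertion works for both. However, the term $y_1+2$ spoils just two of the
three insertions for each witness.
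\end{example}

\subsection{The small model property}\label{s-small}

\begin{theorem}[Small model property]\label{t-small}
Let $Q(x_1,\dots,x_n,y_1,\dots,y_m)$ be a pure formula, and let the integer $L$
exceed the sum of the offsets of its distinct terms.
\begin{enumerate}
\item[(a)] If $\forall\vec y\,\neg Q(\vec a,\vec y)$ holds for some $\vec a$, then
it holds for some $\vec a<nL$.
\item[(b)] Let $N\in\nat$ and $\vec a<N$. If $Q(\vec a,\vec b)$ holds for some
$\vec b$, then it holds for some $\vec b<N+mL$.
\end{enumerate}
\end{theorem}

Both parts come from the following lemma, in which $\vec y$ may be empty.

\begin{lemma}\label{l-shrink}
Let $R(\vec x,\vec y)$ be a pure formula whose distinct terms have offsets summing
to less than $L$. Let $I$ be a set of $L$ consecutive natural numbers containing no
entry of $\vec a$, and obtain $\vec a'$ from $\vec a$ by subtracting $1$ from every
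entry above $I$. Then $\forall\vec y\,R(\vec a,\vec y)$ implies
$\forall\vec y\,R(\vec a',\vec y)$.
\end{lemma}
\begin{proof}
The unchanged entries are below $\min I$ and the lowered entries are at least
$\max I$. So $f_p(\vec a')=\vec a$ for \emph{every} $p\in I$.

Fix any $\vec b$, and let $s$ give $(\vec x,\vec y)$ the values $(\vec a',\vec b)$.
For a term $x+k$ of $R$, where $x$ is any of the variables $\vec x,\vec y$, we have
\begin{equation}\label{eq-commute}
f_p(s(x))+k=f_p(s(x)+k)
\end{equation}
unless $s(x)<p\leq s(x)+k$. This excludes $k$ values of $p$. All the terms together
exclude fewer than $L$ values, so some $p\in I$ satisfies~(\ref{eq-commute}) for
every term.

For this $p$, the value of each term at $(\vec a,f_p(\vec b))$ is the image under
$f_p$ of its value at $(\vec a',\vec b)$. Since $f_p$ is strictly increasing, each
comparison in $R$ has the same truth value at these two points. By hypothesis
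$R(\vec a,f_p(\vec b))$ holds, and hence so does $R(\vec a',\vec b)$.\qed
\end{proof}

\noindent\emph{Proof of Theorem~\ref{t-small}.}
(a) Choose such an $\vec a$ with the least sum of entries. If some entry is at least
$nL$, then the other $n-1$ entries miss one of the $n$ intervals $[iL,(i+1)L)$,
$0\leq i<n$. Lemma~\ref{l-shrink}, with this interval and $R=\neg Q$, gives a tuple
with the same property and a smaller sum, a contradiction.

(b) Choose such a $\vec b$ with the least sum of entries. If some entry is at least
$N+mL$, then one of the $m$ intervals $[N+iL,N+(i+1)L)$, $0\leq i<m$, contains no
entry of $(\vec a,\vec b)$. Apply Lemma~\ref{l-shrink} to this whole tuple, with
$R=Q$ and no quantified variables. It leaves $\vec a$ unchanged and lowers the sum of
$\vec b$, a contradiction.\qed

\subsection{The upper bounds}

\begin{theorem}\label{t-upper}
In fixed-offset pointer arithmetic, entailment is in $\Pi^P_2$, entailment with
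quantifier-free $B$ is in $\CoNP$, and satisfiability is in $\NP$.

Moreover, let $A,B,n,m$ be as in Definition~\ref{d-Q}, and let $L$ be one plus the
sum of the offsets of the distinct terms of $A$ and $B$. For all integers $N\geq nL$
and $N'\geq N+mL$,
\begin{equation}\label{eq-bounded}
A\models B\quad\text{iff}\quad
\forall\vec a<N\ \ \exists\vec b<N'\ \ Q_{A,B}(\vec a,\vec b).
\end{equation}
An invalid entailment has a counter-model with $s(\vec x)<nL$ in which all addresses
and stored numbers are below $(n+1)L$.
\end{theorem}
\begin{proof}
By Lemma~\ref{l-Q}, the forward implication of~(\ref{eq-bounded}) follows from
Theorem~\ref{t-small}(b), and the converse from Theorem~\ref{t-small}(a). The latter
also gives a counter-model with $s(\vec x)<nL$. The numbers in its heap are values of
terms of $A$, whose offsets are less than $L$.

With $N=nL$ and $N'=(n+m)L$, the numbers in~(\ref{eq-bounded}) have polynomially many
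bits, and $Q_{A,B}$ can be evaluated on them in polynomial time.
So~(\ref{eq-bounded}) is a $\Pi^P_2$ condition, and a $\CoNP$ condition when $m=0$.
Finally, $A$ is unsatisfiable iff $A\models(x<x\colon\emp)$.\qed
\end{proof}

Together with Theorems~\ref{t-sat-hard}--\ref{t-coNP-hard}, this proves
Theorem~\ref{t-main}(a). If $A$ or $B$ contains a term then $L\leq M$, and otherwise
there is nothing to bound. So we may take $N=(n+1)M+1$ and $N'=(n+m+2)M+1$
in~(\ref{eq-bounded}), which proves Theorem~\ref{t-main}(b).

\begin{remark}
The bound $nL$ is optimal to within $L$. For $n\geq2$ consider
\[
\bigsep_{i=1}^n x_i\mapsto\nil\ \models\
\exists\vec y.\ y_1<y_2\leq y_1+k\colon\bigsep_{i=1}^n y_i\mapsto\nil,
\]
where $L=k+1$. A model of the left side is a counter-model exactly when its $n$
addresses are pairwise at least $L$ apart. One of them is then at least $(n-1)L$.
\end{remark}

\begin{remark}
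For models of $A$, and for counter-models with quantifier-free $B$, the smaller bound
$M$ is given in~\cite{BK}. This too follows from~(\ref{eq-commute}). Take a solution
$s$ of $\gamma_A$, respectively $\neg Q_{A,B}$, with least sum, and consider the
intervals $[s(x),s(x)+k]$ for the terms $x+k$ of the input. Suppose that $p$ lies in
none of them but below one of them. Lower by one all the values above $p$ to obtain
$s'$. Then $s=f_p\circ s'$, and~(\ref{eq-commute}) holds at $s'$ for every term, so $s'$
is a smaller solution. The intervals therefore cover an initial segment of $\nat$,
which has at most $\sum(k+1)\leq M$ elements.
\end{remark}

\subsection{Arrays and lists of bounded length}

Extend the spatial formulas by allowing, as a $*$-conjunct, any disjunction
$H_1\vee\dots\vee H_r$ of symbolic heaps from Definition~\ref{d-language}. A list
segment from $t$ to $u$ of length at most $k_0$ is the disjunction, over
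$0\leq d\leq k_0$, of
\[
\exists z_0\dots z_d.\ z_0=t\wedge z_d=u\colon\bigsep_{i<d}z_i\mapsto z_{i+1},
\]
with $\bigwedge_{i<d}z_i\neq u$ added if segments are to be acyclic. An array of length
at most $k_0$, occupying the addresses from $t$ to $u$ with arbitrary contents, is the
$*$-conjunction of $(t\leq u<t+k_0\colon\emp)$ and, for each $0\leq i<k_0$,
\[
(u<t+i\colon\emp)\vee(t+i\leq u\colon t+i\mapsto\nil)\vee
(\exists z.\ t+i\leq u\colon t+i\mapsto z).
\]
Both have size polynomial in $k_0$ and the sizes of $t$ and $u$. So the next statement
proves Theorem~\ref{t-main}(c), even when $k_0$ is part of the input in unary.

\begin{corollary}
Entailment in the extended language is in $\Pi^P_2$.
\end{corollary}
\begin{proof}
In each of $A$ and $B$, rename the bound variables apart and move their quantifiers to
the front. For each disjunction $\bigvee_i(\Pi_i\colon F_i)$, take fresh existential
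variables $z,z'$ and let $g_i$ be $z'=z+i$. Add $\bigvee_i(g_i\wedge\Pi_i)$ to the pure
part, and replace the disjunction by all the cells of all the $F_i$. A cell of $F_i$ has
the \emph{guard} $g_i$, and is read as $\emp$ when its guard is false. The $g_i$ are
mutually exclusive and any one of them can be made true, so the meaning is unchanged.
All other cells have the guard true. As before, drop the quantifiers of $A$.

Now restrict $\gamma$ and $\iso$ to the cells whose guards hold. That is, in a
conjunction over cells or pairs of cells, replace each conjunct $\psi$ by $g\to\psi$,
and in a disjunction over cells, replace each disjunct $\psi$ by $g\wedge\psi$. Here $g$
is the conjunction of the guards concerned. Lemma~\ref{l-gamma} then holds with $h$
consisting of the cells whose guards are true, and Lemma~\ref{l-Q} follows as before.
The new $Q_{A,B}$ is again a pure formula computable in polynomial time. So
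Theorem~\ref{t-small} gives~(\ref{eq-bounded}), with $L$ computed from this
formula.\qed
\end{proof}

\section{Conclusions}\label{s-concl}

We have reproved the complexity classification of Brotherston and Kanovich for pointer
arithmetic with constant offsets, including the small model property and the extension
to bounded data structures. The upper bounds rest on two facts: a pure formula depends
only on the relative order of its terms, and inserting an address commutes with adding
$k$ to a given number at all but $k$ places.

The Boolean structure of the formula plays no part, which explains why the minimal and
fixed-offset languages obey the same bounds. The proof also shows where constant offsets
are needed. For a term $x+y$, the number of unsafe places grows with the value of $y$,
so no length of gap fixed in advance is sure to contain a safe one.

\begin{thebibliography}{99}

\bibitem{AGHKO}
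Antonopoulos, T., Gorogiannis, N., Haase, C., Kanovich, M., Ouaknine, J.:
Foundations for decision problems in separation logic with general inductive
predicates. In: Proc.\ FoSSaCS. Springer (2014)

\bibitem{BCO}
Berdine, J., Calcagno, C., O'Hearn, P.: A decidable fragment of separation logic.
In: Proc.\ FSTTCS. Springer (2004)

\bibitem{BGK}
Brotherston, J., Gorogiannis, N., Kanovich, M.: Biabduction (and related problems)
in array separation logic. In: Proc.\ CADE. Springer (2017). arXiv:1607.01993

\bibitem{BK}
Brotherston, J., Kanovich, M.: On the complexity of pointer arithmetic in separation
logic (an extended version). arXiv:1803.03164 (March 2018). A conference version
appeared in Proc.\ APLAS 2018; our comparisons refer to the arXiv text

\bibitem{BLS}
Bryant, R.E., Lahiri, S.K., Seshia, S.A.: Modeling and verifying systems using a logic
of counter arithmetic with lambda expressions and uninterpreted functions.
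In: Proc.\ CAV. Springer (2002)

\bibitem{Cook}
Cook, B., Haase, C., Ouaknine, J., Parkinson, M., Worrell, J.: Tractable reasoning in a
fragment of separation logic. In: Proc.\ CONCUR. Springer (2011)

\bibitem{FR}
Ferrante, J., Rackoff, C.W.: The Computational Complexity of Logical Theories.
Lecture Notes in Mathematics, vol.~718. Springer (1979)

\bibitem{Haase}
Haase, C.: Subclasses of Presburger arithmetic and the weak EXP hierarchy.
In: Proc.\ CSL-LICS. ACM (2014)

\bibitem{Koubarakis}
Koubarakis, M.: Complexity results for first-order theories of temporal constraints.
In: Proc.\ KR. Morgan Kaufmann (1994)

\bibitem{Reynolds}
Reynolds, J.C.: Separation logic: A logic for shared mutable data structures.
In: Proc.\ LICS. IEEE (2002)

\bibitem{Stockmeyer}
Stockmeyer, L.J.: The polynomial-time hierarchy.
Theoretical Computer Science 3, 1--22 (1977)

\bibitem{Wrathall}
Wrathall, C.: Complete sets and the polynomial-time hierarchy.
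Theoretical Computer Science 3, 23--33 (1977)

\end{thebibliography}

\end{document}
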